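\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\llya}{\underline{\lambda}}
\newcommand{\ulya}{\overline{\lambda}}
\newcommand{\lgam}{\underline{\gamma}}
\newcommand{\ugam}{\overline{\gamma}}

\title[Linearization along almost every orbit]{Linearization along Lebesgue almost every orbit of a smooth map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D25, 37C40, 37C75}
\thanks{{\it Keywords}: Lyapunov exponents, linearization, Perron effect, Remez inequality}

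\begin{document}

\begin{abstract}
We show that every $C^\infty$ map of a closed manifold can be linearized along Lebesgue almost every orbit, at every subexponential scale. For each $\eps>0$, almost every $x$ and all large $n$, the Bowen ball of length $n$ and radius $e^{-\eps n}$ is covered by one chart in which the first $n$ iterates agree with their derivatives at $x$, in every direction, up to an exponentially small relative error. We assume no invariant measure, hyperbolicity or Lyapunov regularity. As an application, we describe without derivatives, up to a null set, the points at which the Lyapunov exponent of a $C^\infty$ surface diffeomorphism exists. The only obstruction is the exponential collapse of balls of subexponential radius. Neither the smoothness nor the scale can be improved. In particular, we construct a $C^\infty$ surface diffeomorphism with a set of positive area consisting of Lyapunov unstable points with negative upper Lyapunov exponent.
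\end{abstract}

\maketitle

\section{Introduction}

Lyapunov exponents are useful because the derivative along an orbit is expected to predict the behavior of nearby orbits. For Lyapunov regular points this expectation is justified by the theory of Lyapunov and Pesin \cite{Pesin,BP}. Without regularity it can fail: Perron \cite{Perron} found an unstable solution all of whose exponents are negative (see \cite{LK} for a survey). Regular points have full measure for every invariant probability measure, but they need not have full Lebesgue measure.

Arima \cite{Arima} recently proved that the Lyapunov exponent of an $S$-unimodal map with a non-flat critical point exists Lebesgue almost everywhere, even if the map has no physical measure. On surfaces, the exponent can fail to exist on open sets \cite{OY,KLNS1}, and this happens densely in the Newhouse domain \cite{KLNS2}. Two questions arise. Does the derivative still govern nearby orbits at a Lebesgue typical point when the exponents do not exist? What obstructs their existence in dimension two? We answer the first question for all $C^\infty$ maps in all dimensions, and use the answer to settle the second for $C^\infty$ diffeomorphisms.

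Let $M$ be a closed $C^\infty$ manifold of dimension $d$, embedded in some $\R^N$. We give $M$ the induced Riemannian metric and denote its volume by $\Leb$. Let $f:M\to M$ be a $C^\infty$ map, which may be non-invertible and may have critical points. We set $B(x,r):=\{y\in M:|y-x|<r\}$ and define the Bowen ball and its linear counterpart by
\begin{align*}
B_n(x,r)&:=\{y\in M:|f^j(y)-f^j(x)|<r\text{ for all }0\le j\le n\},\\
E_n(x,r)&:=\{v\in T_xM:|Df^j(x)v|<r\text{ for all }0\le j\le n\}.
\end{align*}

\begin{thm}\label{thm main}
Let $f:M\to M$ be a $C^\infty$ map, let $0<\eps<1$ and let $K\ge1$. Then there exist $c>0$ and Borel sets $Z_n\subset M$ with $\Leb(Z_n)\le e^{-cn}$ such that for all large $n$ and all $x\in M\setminus Z_n$ we have the following.
\begin{itemize}
\item[(1)] There is a $C^\infty$ embedding $\Psi:E_n(x,2e^{-\eps n})\to M$ with $\Psi(0)=x$ and $D\Psi(0)=\mathrm{id}$ whose image contains $B_n(x,e^{-\eps n})$, such that for all $v$ in its domain and all $0\le j\le n$,
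\begin{equation}\label{eq main}
|f^j(\Psi(v))-f^j(x)-Df^j(x)v|\le e^{-\eps n/2}\bigl(|Df^j(x)v|+e^{-Kn}|v|\bigr).
\end{equation}
\item[(2)] For all $y\in B_n(x,e^{-\eps n})$, $0\le j\le n$ and $1\le k\le d$,
\[
\bigl|\,\|\wedge^kDf^j(y)\|-\|\wedge^kDf^j(x)\|\,\bigr|\le e^{-\eps n/5}\bigl(\|\wedge^kDf^j(x)\|+e^{-Kn}\bigr).
\]
\end{itemize}
In particular, for $\Leb$-almost every $x$, both statements hold for all large $n$.
\end{thm}

If $f$ is a diffeomorphism, the terms containing $e^{-Kn}$ are negligible once $K$ is large. The error in \eqref{eq main} is then small relative to $|Df^j(x)v|$ itself, for every direction and every time. Thus small solutions of the variational equation correspond one-to-one to nearby orbits, and corresponding objects expand and contract at the same rate. The images under $\Psi$ of linear subspaces serve as finite-time stable, strong stable and center manifolds. Part (2) is an analogue of the Koebe principle in any dimension: all finite-time Lyapunov exponents are almost constant on the Bowen ball.

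We now turn to the existence of the exponent. We set
\[
\llya(x):=\liminf_{n\to\infty}\frac1n\log\|Df^n(x)\|,\qquad
\ulya(x):=\limsup_{n\to\infty}\frac1n\log\|Df^n(x)\|,
\]
and we say that the Lyapunov exponent $\lambda(x)$ exists if the two coincide. We compare them with two quantities in $[-\infty,0]$ whose definition involves no derivative:
\begin{align*}
\lgam(x)&:=\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log\diam f^n(B(x,e^{-\eps n})),\\
\ugam(x)&:=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\diam f^n(B(x,e^{-\eps n})).
\end{align*}
The limits in $\eps$ exist by monotonicity. We call $x$ \emph{collapsing} if $\lgam(x)<0$.

\begin{thm}\label{thm existence}
Let $f:M\to M$ be a $C^\infty$ map.
\begin{itemize}
\item[(1)] For $\Leb$-almost every $x$ with $\ulya(x)\le0$ we have $\llya(x)=\lgam(x)$ and $\ulya(x)=\ugam(x)$.
\item[(2)] Assume that $f$ is a surface diffeomorphism. Then for $\Leb$-almost every $x$ we have
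\[
\lgam(x)=\min\{\llya(x),0\},\qquad \ugam(x)=\min\{\ulya(x),0\},
\]
and $\lambda(x)$ exists if and only if $\lgam(x)=\ugam(x)$. In particular, $\lambda(x)$ exists and is non-negative at almost every non-collapsing point.
\item[(3)] Assume that $f$ is a surface diffeomorphism preserving a Borel probability measure $\nu$, and that for some $A,a>0$ we have $r^A\le\nu(B(x,r))\le r^a$ for all $x$ and all small $r$. Then $\lambda(x)$ exists for $\Leb$-almost every $x$.
\end{itemize}
\end{thm}

Part (1) is an almost everywhere form of the principle of stability by first approximation. Part (2) is a two-dimensional counterpart of the trichotomy in \cite{Arima}, with collapsing points in place of the basin of a strictly stable periodic orbit. The irregular sets of \cite{KLNS1,KLNS2} near homoclinic tangencies are built inside contracting wandering domains. Part (2) shows that, at subexponential scales, such contraction accompanies every irregular set of positive area. The measure in (3) may be singular with respect to $\Leb$. For instance, (3) applies whenever $f$ is bi-H\"older conjugate to an area preserving homeomorphism. In (2) and (3), the points with $\ulya(x)>0$ are handled by a theorem of Burguet \cite{B2}. Our contribution concerns the remaining points.

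One might hope to replace the radius $e^{-\eps n}$ by a constant depending on $x$, as in Pesin's stable manifold theorem. The next theorem shows that this is impossible, that there is no universal subexponential radius, and that infinite smoothness is needed.

\begin{thm}\label{thm examples}
The following statements hold.
\begin{itemize}
\item[(1)] Every closed surface has a $C^\infty$ diffeomorphism $f$, a constant $\delta_0>0$ and a set of positive area such that each point $x$ of this set satisfies $\ulya(x)<0$ and
$\sup_n\diam f^n(B(x,r))\ge\delta_0$ for all $r>0$.
\item[(2)] For every positive sequence $\eps_n\to0$ there are a $C^\infty$ circle map $f$ and a set of positive measure on which $Df=0$ and
$\liminf_n\diam f^n(B(x,e^{-\eps_nn}))>0$.
\item[(3)] For every integer $r\ge1$ there is a $C^r$ circle map with the property in (2) for a constant sequence $\eps_n=\eps>0$.
\end{itemize}
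\end{thm}

Thus the Perron effect can be physically observable, but by Theorem \ref{thm main} it is never observable at exponentially small scales. The construction in (1) follows the pattern of the wandering domains of Colli and Vargas \cite{CV} (see also \cite{KS,BB}). We replace their contracting folds by slightly leaking Chebyshev maps.

To the best of our knowledge, earlier charts of the above kind require Lyapunov regularity \cite{Pesin,Tsujii} or some form of hyperbolicity. The closest results for Lebesgue typical points of arbitrary $C^\infty$ systems are due to Burguet \cite{B1,B2} and to Ben Ovadia and Burguet \cite{BOB}. They use the reparametrization theory of Yomdin and Gromov \cite{Yomdin,Gromov} to control the geometry and distortion of expanding discs, and they obtain entropy bounds and invariant measures from positive exponents. For Theorem \ref{thm main} we need a lower bound for the size of the piece containing a given point, in all directions at once, including the neutral and contracting ones.

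The proof goes as follows. At radius $e^{-\eps n}$, a piece of orbit of length $n$ can be cut into a bounded number of blocks, each of which is an almost polynomial map. We add the coordinates of these blocks one at a time. The Remez inequality shows that, outside an exponentially small set, the resulting graph remains flat on a ball of almost unit size. We do this for all weightings of the blocks simultaneously. The charts so obtained are glued into a vector field, whose flow gives $\Psi$. Taylor approximation and the exchange of a coordinate for a function with a large derivative are ideas from \cite{Yomdin,Gromov}, although we do not use the algebraic lemma. Bowen balls of radius $e^{-\eps n}$ were studied for invariant measures in \cite{BORH}.

The paper is organized as follows. Section \ref{sec technical} contains lemmas on smooth functions. In Section \ref{sec flat} we introduce the flatness condition and prove that most points satisfy it. Theorems \ref{thm main}, \ref{thm existence} and \ref{thm examples} are proved in Sections \ref{sec main}, \ref{sec existence} and \ref{sec examples}, respectively.

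\section{Technical lemmas for distortion estimates of smooth maps}\label{sec technical}

We extend $f$ to a compactly supported $C^\infty$ map of $\R^N$ and fix $R\ge1$ with $\|Df\|\le e^R$. There are constants $R_k$, with $R_1=1$, such that
\begin{equation}\label{eq derivatives}
\|D^kf^m\|\le R_ke^{kRm}\quad\text{for all }k\ge1,\ m\ge0.
\end{equation}
This follows by induction on $k$, since for $k\ge2$ the chain rule gives $\|D^kf^{m+1}\|\le e^R\|D^kf^m\|+C_ke^{kRm}$.

We write $Q:=(-1,1)^d$, $|\cdot|_\infty$ for the maximum norm and $|W|$ for the Lebesgue measure of $W\subset\R^d$. We recall the Remez inequality.

\begin{lemma}[\cite{BG}]\label{lemma Remez}
Let $I\subset\R^d$ be a cube and let $P\ne0$ be a real polynomial of degree at most $\ell$, where $\ell\ge1$. Then for all $\theta>0$,
\[
|\{u\in I:|P(u)|\le\theta\sup\nolimits_I|P|\}|\le4d\,\theta^{1/\ell}|I|.
\]
\end{lemma}

Let $\Lambda>1$ be a large parameter and let $\mathbf A=(A;A_1,A_2,\dots)$ be a sequence of positive numbers. A smooth map $h$ with values in a finite-dimensional normed space is \emph{$(\Lambda,\mathbf A)$-tame} if
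\[
\|D^kh\|\le A_k\Lambda^A\quad\text{for all }k\ge1.
\]
The essential point is that the exponent $A$ does not depend on $k$. Constants below may depend on $\mathbf A$, on the dimensions and norms, and on the other fixed data. They never depend on $\Lambda$ or on the individual maps. The letter $C$ denotes such a constant and may change from line to line.

\begin{lemma}\label{lemma typical}
Given $\mathbf A$ and $\eta>0$, there exist $c>0$ and constants $B_k$ with the following property. Let $\Lambda$ be large, let $\tau:=\Lambda^{-\eta}$, and let $J$ be a $(\Lambda,\mathbf A)$-tame map on $Q$ with $|J|\ge1$. Then there is a Borel set $W\subset Q$ with $|W|\le\Lambda^{-c}$ such that for all $u\in Q\setminus W$ we have $u+\tau Q\subset Q$ and
\[
\|D^kJ(u')\|\le B_k\tau^{-k/2}|J(u)|\quad\text{for all }u'\in u+\tau Q,\ k\ge1.
\]
In particular, $|J(u')-J(u)|\le C\tau^{1/2}|J(u)|$ for these $u'$.
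\end{lemma}

\begin{proof}
Divide $Q$ into congruent cubes of side $\sigma\in[\tau^{1/4},2\tau^{1/4}]$, and fix an integer $\ell>4(A+1)/\eta$. Then $\Lambda^A\sigma^\ell\le C\Lambda^{-1}$. Let $I$ be one of the cubes and let $m:=\sup_I|J|\ge1$. Let $P$ be the Taylor polynomial of $J$ of degree $\ell-1$ at the center of $I$. For large $\Lambda$ we have
\[
\|D^k(J-P)\|\le\sigma^{-k}/2\quad\text{on }I\text{ for }0\le k<\ell.
\]
Hence $m/2\le\sup_I|P|\le2m$. Since all norms on the polynomials of degree less than $\ell$ are equivalent, rescaling gives $\|D^kP\|\le C\sigma^{-k}m$ on $I$. For $k\ge\ell$ we have $\|D^kJ\|\le A_k\Lambda^A\le A_k\sigma^{-k}$. Therefore
\begin{equation}\label{eq Markov}
\|D^kJ\|\le B_k\sigma^{-k}m\quad\text{on }I\text{ for all }k\ge1.
\end{equation}

If $|J(u)|<\sigma m$, then $|P(u)|\le2|J(u)|\le4\sigma\sup_I|P|$, because $|J(u)|\ge1$. We apply Lemma \ref{lemma Remez} to the composition of $P$ with a linear functional of norm one that realizes $\sup_I|P|$. It shows that such points $u$ have measure at most $C\sigma^{1/\ell}|I|$. Let $W$ consist of these points, for all $I$, together with the points within distance $\tau$ of the boundary of one of the cubes. Then $|W|\le C(\sigma^{1/\ell}+\tau/\sigma)\le\Lambda^{-c}$. For $u\in I\setminus W$ we have $u+\tau Q\subset I$, and the right-hand side of \eqref{eq Markov} is at most
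$B_k\sigma^{-k-1}|J(u)|\le B_k\tau^{-k/2}|J(u)|$.
\end{proof}

The next lemma parametrizes the graph of a function with almost constant gradient. The bounds do not depend on the size of the gradient.

\begin{lemma}\label{lemma exchange}
Let $G:Q\to\R$ be smooth with $G(0)=0$, and set $\mu:=\max\{1,|\nabla G(0)|_\infty\}$. Assume that $|\nabla G-\nabla G(0)|_\infty\le\mu/2$ and that $\|D^kG\|\le B_k\mu$ for all $k\ge2$. Set $\Gamma(z):=(z,G(z))$ and $\kappa:=1/(4d)$. Then there is a smooth embedding $\zeta:Q\to Q$ with $\zeta(0)=0$ such that:
\begin{itemize}
\item[(a)] $d$ of the $d+1$ components of $\Gamma(\zeta(w))$ are $\kappa w_1,\dots,\kappa w_d$.
\item[(b)] $\|D^k(\Gamma\circ\zeta)\|\le B_k'$ for all $k\ge1$, where $B_k'$ depends only on $k$, $d$ and $(B_i)$.
\item[(c)] $\zeta(Q)\supset\{z\in Q:|\Gamma(z)|_\infty<\kappa\}$.
\item[(d)] $\sup|\det D\zeta|\le3\inf|\det D\zeta|$.
\end{itemize}
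\end{lemma}

\begin{proof}
If $\mu=1$, take $\zeta(w):=\kappa w$. Otherwise we may assume that $\mu=|\partial_dG(0)|$. Then $|\partial_dG|\ge\mu/2$ and $|\nabla G|_\infty\le3\mu/2$ on $Q$. Writing $z=(z',z_d)$, we see that $F(z):=(z',G(z))$ is an embedding. For $w\in\kappa Q$ we have
\[
|G(w',0)-w_d|\le\tfrac32\mu(d-1)\kappa+\kappa<\mu/2.
\]
Hence $G(w',\cdot)$ takes the value $w_d$, and so $F(Q)\supset\kappa Q$. Set $\zeta(w):=F^{-1}(\kappa w)$. Properties (a), (c) and (d) are immediate.

The map $\tilde F(z):=(z',G(z)/\mu)$ has bounded derivatives of all orders and $|\det D\tilde F|\ge1/2$. Hence its inverse has bounded derivatives of all orders. Since $\zeta(w)=\tilde F^{-1}(\kappa w',\kappa w_d/\mu)$ and $G(\zeta(w))=\kappa w_d$, we obtain (b).
\end{proof}

\section{Flatness condition}\label{sec flat}

For a smooth injective map $\Phi=(\phi_1,\dots,\phi_q):M\to\R^q$ we set
\[
d_\Phi(x,y):=|\Phi(x)-\Phi(y)|_\infty,\qquad B_\Phi(x,t):=\{y\in M:d_\Phi(x,y)<t\}.
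\]

\begin{definition}
Let $0<t\le1$ and let $\mathbf C=(C_0,C_1,\dots)$ be a sequence of positive numbers. A point $x\in M$ is \emph{$(t,\mathbf C)$-flat} for $\Phi$ if there is a smooth embedding $\psi_x:Q\to M$ with $\psi_x(0)=x$ such that:
\begin{itemize}
\item[(F1)] There are indices $i_1,\dots,i_d$ with $\phi_{i_a}(\psi_x(u))=\phi_{i_a}(x)+tu_a$ for $1\le a\le d$.
\item[(F2)] $\|D^k(\Phi\circ\psi_x)\|\le C_kt$ for all $k\ge1$.
\item[(F3)] $B_\Phi(x,t)\subset\psi_x(Q)$.
\item[(F4)] $\sup\Jac\psi_x\le C_0\inf\Jac\psi_x$, where $\Jac$ is the Jacobian with respect to $\Leb$.
\end{itemize}
\end{definition}

For $0<s\le1$, the chart $u\mapsto\psi_x(su)$ shows that a $(t,\mathbf C)$-flat point is also $(st,\mathbf C)$-flat. By (F2) and the chain rule, if $h$ is a $(\Lambda,\mathbf A)$-tame map on $\R^q$, then
\begin{equation}\label{eq composition}
t^{-1}h\circ\Phi\circ\psi_x\ \text{ and }\ h\circ\Phi\circ\psi_x\ \text{ are $(\Lambda,\mathbf A')$-tame},
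\end{equation}
where $\mathbf A'$ depends only on $\mathbf A$, $\mathbf C$ and the dimensions.

The following lemma transfers measure estimates from the charts to $M$. Its constant does not depend on $t$ or $\Phi$.

\begin{lemma}\label{lemma covering}
Suppose that a Borel set $W_x\subset Q$ with $|W_x|\le\theta$ is given for each $(t,\mathbf C)$-flat point $x$. Then there is a Borel set $W\subset M$ with $\Leb(W)\le C\theta$ such that every $(t,\mathbf C)$-flat point $x'\notin W$ can be written as $x'=\psi_x(u)$, where $x$ is $(t,\mathbf C)$-flat, $u\notin W_x$, and
\begin{equation}\label{eq inclusion}
B_\Phi(x',st)\subset\psi_x(u+sQ)\quad\text{for all }0<s\le1/2.
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal family $\{x_i\}$ of flat points with mutual $d_\Phi$-distances at least $t/2$. It is finite because $\Phi(M)$ is bounded. Set $W:=\bigcup_i\psi_{x_i}(W_{x_i})$. The balls $B_\Phi(x_i,t/4)$ are disjoint. By (F2), each of them contains $\psi_{x_i}(bQ)$ for a constant $b>0$. Hence (F4) gives
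\[
\Leb(W)\le C\theta\sum_i\Leb(B_\Phi(x_i,t/4))\le C\theta\Leb(M).
\]
Every flat point $x'$ lies in some $B_\Phi(x_i,t/2)$. By (F3) and (F1), $x'=\psi_{x_i}(u)$ with $|u|_\infty<1/2$, and $u\notin W_{x_i}$ if $x'\notin W$. For $s\le1/2$ we have $B_\Phi(x',st)\subset B_\Phi(x_i,t)$. Thus \eqref{eq inclusion} also follows from (F3) and (F1).
\end{proof}

We now show that flatness survives the addition of one tame coordinate.

\begin{lemma}\label{lemma induction}
Given $\mathbf A$, $\mathbf C$, $q$ and $\eta>0$, there exist $\mathbf C'$ and $c>0$ such that the following holds for all large $\Lambda$. Let $h:\R^q\to\R$ be $(\Lambda,\mathbf A)$-tame, let $\Phi':=(\Phi,h\circ\Phi)$ and let $0<t\le1$. Then, outside a Borel set of measure at most $\Lambda^{-c}$, every point that is $(t,\mathbf C)$-flat for $\Phi$ is $(\Lambda^{-2\eta}t,\mathbf C')$-flat for $\Phi'$.
\end{lemma}

\begin{proof}
For each flat point $x$ we set $g_x:=t^{-1}h\circ\Phi\circ\psi_x$. By \eqref{eq composition}, Lemma \ref{lemma typical} applies to $J:=(1,\nabla g_x)$ with the maximum norm and $\tau=\Lambda^{-\eta}$. Let $W_x$ be the resulting set, and let $W$ be given by Lemma \ref{lemma covering}. Then $\Leb(W)\le\Lambda^{-c}$ for a suitable $c>0$.

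Let $x'=\psi_x(u)\notin W$ be a flat point, written as in Lemma \ref{lemma covering}. Define
\[
G(z):=\tau^{-1}\bigl(g_x(u+\tau z)-g_x(u)\bigr),\qquad z\in Q.
\]
Then $\nabla G(z)=\nabla g_x(u+\tau z)$ and $\mu:=\max\{1,|\nabla G(0)|_\infty\}=|J(u)|_\infty$. Lemma \ref{lemma typical} gives $\|D^k\nabla G\|\le CB_k\tau^{k/2}\mu$ for $k\ge1$. So Lemma \ref{lemma exchange} applies when $\Lambda$ is large. With its notation, we set
\[
\psi'(w):=\psi_x(u+\tau\zeta(w)),\qquad t':=\kappa\tau t.
\]

We check that $\psi'$ satisfies (F1) to (F4) for $\Phi'$ and $t'$. For $y=\psi_x(u+\tau z)$, the components of $\tau t\,\Gamma(z)$ are exactly the components of $\Phi'(y)-\Phi'(x')$ with indices $i_1,\dots,i_d,q+1$. Hence (a) gives (F1), and (b) gives (F2) for the last component. The $k$th derivative of $z\mapsto\Phi(\psi_x(u+\tau z))$ is bounded by $C_k\tau t$, so (b) also gives (F2) for the other components. If $y\in B_{\Phi'}(x',t')$, then \eqref{eq inclusion} shows that $y=\psi_x(u+\tau z)$ for some $z\in Q$, and $|\Gamma(z)|_\infty<\kappa$. Thus (c) gives (F3). Finally, (d) gives (F4) with $C_0'=3C_0$. Since $t'\ge\Lambda^{-2\eta}t$ for large $\Lambda$, the proof is complete.
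\end{proof}

We apply this to the dynamics. Fix $\delta>0$, $L\ge1$ and $S\in\mathbb N$. A \emph{profile of length $n$} consists of integers $0=j_0<j_1<\dots<j_s\le n$ and integer powers $r_0,\dots,r_s$ of $e$ such that
\[
s\le S,\qquad j_{i+1}-j_i\le2\delta n,\qquad e^{-Ln}\le r_i\le e^{-2R\delta n}.
\]
The map associated with the profile is
\[
\Phi(y):=\bigl(f^{j_0}(y)/r_0,\dots,f^{j_s}(y)/r_s\bigr)\in\R^{N(s+1)}.
\]
The following proposition is the key step of the paper.

\begin{prop}\label{prop flat}
There exist $\mathbf C$ and $c>0$ such that for all large $n$, outside a Borel set of measure at most $e^{-cn}$, every point is $(e^{-\delta n},\mathbf C)$-flat for the maps associated with all profiles of length $n$.
\end{prop}

\begin{proof}
The number of profiles is bounded by a polynomial in $n$. It therefore suffices to treat one profile with uniform constants.

By compactness there is $t_0\in(0,1]$ with the following property. For each $x\in M$, the set $\{y\in M:|y-x|_\infty<t_0\}$ lies in a piece of $M$ that is a graph over a cube of radius $t_0$ in $d$ of the coordinates of $\R^N$, with derivatives of each order bounded independently of $x$. Restrict this graph to the concentric cube of radius $r_0t_0$. We see that every point is $(t_0,\mathbf C)$-flat for $y\mapsto y/r_0$, with $\mathbf C$ independent of $r_0\le1$.

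Each coordinate in block $i+1$ of $\Phi$ is obtained by applying to block $i$ a component of the map
\[
h(z):=r_{i+1}^{-1}f^m(r_iz),\qquad m:=j_{i+1}-j_i.
\]
Since $e^{Rm}r_i\le1$, \eqref{eq derivatives} gives $\|D^kh\|\le R_ke^{Ln}$ for all $k\ge1$. Thus $h$ is tame with $\Lambda=e^n$ and $A=L$. We add these coordinates one at a time, applying Lemma \ref{lemma induction} at most $NS$ times with $\eta=\delta/(4NS)$. The exceptional sets have exponentially small measure. The final scale is at least $t_0e^{-\delta n/2}$, which exceeds $e^{-\delta n}$ for large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec main}

We fix the constants
\[
\delta:=\frac{\eps}{30R},\quad K_0:=K+2R+2,\quad L:=K+K_0,\quad S:=\Bigl\lceil\frac{L+R+1}{\delta}\Bigr\rceil,
\]
and we set $t:=e^{-\delta n}$ and $\omega:=e^{-3\eps n/4}$. Throughout, $n$ is large, independently of the points considered.

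\emph{Proof of (1).}
Let $x$ lie outside the exceptional set of Proposition \ref{prop flat}. Set $U:=B_n(x,5e^{-\eps n})$, and for $y\in U$ and $0\le j\le n$ define
\[
\Delta_j(y):=f^j(y)-f^j(x),\qquad a_j(y):=|\Delta_j(y)|+e^{-Kn}|\Delta_0(y)|.
\]
We say that a vector $\xi\in T_yM$ is \emph{radial} if
\begin{equation}\label{eq radial}
|Df^j(y)\xi-\Delta_j(y)|<\omega\,a_j(y)\quad\text{for all }0\le j\le n.
\end{equation}

\begin{claim}\label{claim radial}
There is a radial vector at every $y\in U$ with $|y-x|\ge e^{-K_0n}$.
\end{claim}

\emph{Proof of Claim \ref{claim radial}.}
We omit $y$ from $\Delta_j$ and $a_j$. We have $e^{-Ln}\le a_j\le10e^{-\eps n}$ and $a_{j+1}\le e^Ra_j$. Set $j_0:=0$. Given $j_i$, let $j_{i+1}$ be the smallest $j\in(j_i,n]$ such that
\[
j-j_i\ge\delta n\quad\text{or}\quad a_j<e^{-\delta n}a_{j_i},
\]
and stop if there is no such $j$. The first alternative occurs at most $1/\delta$ times. The sum of all increases of $\log a_j$ is at most $Rn$, and $\log a_j\in[-Ln,0]$. So the second alternative occurs at most $(L+R)/\delta$ times.

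Put $\beta:=\eps-3R\delta$, and let $r_i$ be the smallest integer power of $e$ with $r_i\ge e^{\beta n}a_{j_i}$. Then $e^{-Ln}\le r_i\le10e^{1-3R\delta n}\le e^{-2R\delta n}$. We have thus defined a profile. Let $\Phi$ be its associated map, and let $\psi$ be the chart at $x$ given by Proposition \ref{prop flat}.

We have $d_\Phi(x,y)\le e^{-\beta n}<t$. By (F3) and (F1), $y=\psi(u)$ with $|u|_\infty\le e^{(\delta-\beta)n}$. Set $\xi:=D\psi(u)u$. Taylor's formula at $u$ and (F2) give
\[
|D\Phi(y)\xi-(\Phi(y)-\Phi(x))|\le Ct|u|^2\le Ce^{(\delta-2\beta)n}.
\]
Multiplying block $i$ by $r_i$, we obtain
\begin{equation}\label{eq block times}
|Df^{j_i}(y)\xi-\Delta_{j_i}|\le Ce^{(\delta-\beta)n}a_{j_i}.
\end{equation}

Now let $0\le j\le n$, and let $j_i$ be the largest chosen time not exceeding $j$. Then $m:=j-j_i<\delta n$ and $a_{j_i}\le e^{\delta n}a_j$. By \eqref{eq derivatives} and Taylor's formula for $f^m$ at $f^{j_i}(y)$,
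\[
|\Delta_j-Df^m(f^{j_i}(y))\Delta_{j_i}|\le Ce^{2R\delta n}|\Delta_{j_i}|^2\le Ce^{(2R\delta-\eps)n}a_{j_i}.
\]
Together with \eqref{eq block times} and $\|Df^m\|\le e^{R\delta n}$, this gives
\[
|Df^j(y)\xi-\Delta_j|\le Ce^{(6R\delta-\eps)n}a_j=Ce^{-4\eps n/5}a_j<\omega\,a_j.
\]
This proves Claim \ref{claim radial}.
\qed

Next we consider points very close to $x$. Set $\rho:=2e^{-K_0n}$. For $y=\exp_xv$ with $|v|\le3\rho$, we have $y\in U$ and we put $\xi_0(y):=D\exp_x(v)v$. The second derivative of $f^j\circ\exp_x$ is bounded by $Ce^{2Rn}$ for $j\le n$. By the choice of $K_0$,
\begin{equation}\label{eq near}
\max\bigl\{|\Delta_j(y)-Df^j(x)v|,\ |Df^j(y)\xi_0(y)-\Delta_j(y)|\bigr\}\le Ce^{2Rn}|v|^2\le\tfrac13\omega e^{-Kn}|v|.
\end{equation}
Since $|\Delta_0(y)|\ge|v|/2$, the vector $\xi_0(y)$ is radial when $v\ne0$. Claim \ref{claim radial} applies to all points of $U$ outside $\exp_x\{|v|\le\rho\}$. Condition \eqref{eq radial} is open in $(y,\xi)$ and convex in $\xi$. Hence a partition of unity gives a smooth vector field $\xi$ on $U$ that equals $\xi_0$ near $x$ and is radial at every point of $U\setminus\{x\}$. Let $\varphi_s$ be its local flow. We set $T:=K_0n$ and $\omega':=2T\omega$.

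\begin{claim}\label{claim flow}
Let $y(s)$ be an integral curve of $\xi$ in $U\setminus\{x\}$, defined on an interval of length at most $T$. Then for all $s,s'$ in this interval and all $0\le j\le n$,
\[
|e^{-s}\Delta_j(y(s))-e^{-s'}\Delta_j(y(s'))|\le\omega'e^{-s'}a_j(y(s')).
\]
\end{claim}

\emph{Proof of Claim \ref{claim flow}.}
Set $G_j(s):=e^{-s}\Delta_j(y(s))$ and $\alpha_j:=|G_j|+e^{-Kn}|G_0|$. By \eqref{eq radial} we have $|G_j'|\le\omega\alpha_j$, and in particular $|G_0'|\le2\omega|G_0|$. Hence the locally Lipschitz function $\alpha_j$ satisfies $|\alpha_j'|\le3\omega\alpha_j$ almost everywhere. Since $e^{3\omega T}\le2$, we have $\alpha_j\le2\alpha_j(s')$ on the whole interval. Integrating the bound for $G_j'$ proves the claim.
\qed

For $v\in T_xM$ we write $b_j(v):=|Df^j(x)v|+e^{-Kn}|v|$. Let $0<|v^0|\le\rho$. By \eqref{eq near} we have
\[
|\Delta_j(\exp_xv^0)-Df^j(x)v^0|\le\omega b_j(v^0),\qquad a_j(\exp_xv^0)\le2b_j(v^0).
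\]
Hence, by Claim \ref{claim flow}, for all $0\le s\le T$ for which the flow is defined,
\begin{equation}\label{eq flow}
|\Delta_j(\varphi_s(\exp_xv^0))-Df^j(x)e^sv^0|\le3\omega'\,b_j(e^sv^0).
\end{equation}

Let $v\in E_n(x,2e^{-\eps n})\setminus\{0\}$ and take $v^0:=e^{-T}v$. By \eqref{eq flow}, the integral curve through $\exp_xv^0$ stays in the closure of $B_n(x,3e^{-\eps n})$, which is a compact subset of $U$. It is therefore defined up to time $T$. So we can define
\[
\Psi(v):=\varphi_T(\exp_x(e^{-T}v)),\qquad v\in E_n(x,2e^{-\eps n}).
\]
This is a smooth embedding. It equals $\exp_x$ near $0$, because $\xi=\xi_0$ near $x$. Since $3\omega'\le e^{-\eps n/2}$, \eqref{eq flow} gives \eqref{eq main}.

It remains to show that the image of $\Psi$ contains every $y\in B_n(x,e^{-\eps n})\setminus\{x\}$. By Claim \ref{claim flow}, $|\Delta_j(\varphi_{-s}(y))|\le\frac32e^{-s}e^{-\eps n}$ for $0\le s\le T$, as long as the flow is defined. Hence the flow is defined up to time $-T$, and $\varphi_{-T}(y)=\exp_xv^0$ with $0<|v^0|\le\rho$. Put $v:=e^Tv^0$ and $b:=\max_{0\le j\le n}|Df^j(x)v|$. Then \eqref{eq flow} with $s=T$ gives $b\le e^{-\eps n}+6\omega'b$. Thus $b<2e^{-\eps n}$ and $y=\Psi(v)$.
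\qed

\emph{Proof of (2).}
Let $m:=\lceil\delta n\rceil$. Consider the profile whose times are the multiples $j_i=im\le n$ and whose radii all equal $r:=e^{-\lceil2R\delta n\rceil}$. Let $\Phi$ be its associated map. Let $\Pi$ be a compactly supported smooth extension to $\R^N$ of the map sending $y\in M$ to the orthogonal projection onto $T_yM$. Fix $k$ and $j\le n$, let $i:=\lfloor j/m\rfloor$, and define
\[
H(z_0,\dots,z_s):=\Bigl(1,\ e^{Kn}\wedge^k\bigl[Df^{j-j_i}(rz_i)\,Df^m(rz_{i-1})\cdots Df^m(rz_0)\,\Pi(rz_0)\bigr]\Bigr).
\]
On the target we use the maximum of the absolute value and the operator norm. For $y\in M$ we then have $|H(\Phi(y))|=\max\{1,e^{Kn}\|\wedge^kDf^j(y)\|\}$.

Since $e^{Rm}r\le1$, \eqref{eq derivatives} shows that the $p$th derivative of each factor is bounded by $e^{Rm}$ times a constant depending on $p$. There are at most $S+2$ factors. So $H$ is $(e^n,\mathbf A)$-tame with $\mathbf A$ independent of $n$, $j$ and $k$.

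By \eqref{eq composition}, we can apply Lemma \ref{lemma typical} to $H\circ\Phi\circ\psi_x$ with $\tau=e^{-\eps n/2}$, for each flat point $x$. Lemma \ref{lemma covering} and Proposition \ref{prop flat} then show that, for all $x'$ outside a set of exponentially small measure,
\[
|H(\Phi(y))-H(\Phi(x'))|\le Ce^{-\eps n/4}|H(\Phi(x'))|\quad\text{for all }y\in B_\Phi(x',\tau t).
\]
Since $e^{-\eps n}/r<\tau t$, this ball contains $B_n(x',e^{-\eps n})$. Dividing by $e^{Kn}$ gives (2) for the given $j$ and $k$.

Let $Z_n$ be the union of these exceptional sets over all $j$ and $k$, together with the exceptional set of Proposition \ref{prop flat}. Its measure is exponentially small. The last assertion of the theorem follows from the Borel--Cantelli lemma.
\qed

\section{Proof of Theorem \ref{thm existence}}\label{sec existence}

Parts (2) and (3) use the following known result, which is not needed anywhere else. It is the form of \cite[Theorem 1]{B2} given in the remarks on the projective extension that follow its proof.

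\begin{thm}[\cite{B2}]\label{thm Burguet}
Let $f$ be a $C^\infty$ diffeomorphism of a closed surface, and let $F$ be the induced map of the projective tangent bundle. Then Lebesgue almost every $(x,[v])$ with $\limsup_n\frac1n\log|Df^n(x)v|>0$ lies in the basin of an $F$-invariant probability measure.
\end{thm}

For $|v|=1$, the quantity $\log|Df^n(x)v|$ is a Birkhoff sum of a continuous function under $F$. If $\ulya(x)>0$, the upper limit in Theorem \ref{thm Burguet} is positive for all directions except at most one. By Fubini's theorem, almost every such $x$ has two independent vectors $v$ for which $\frac1n\log|Df^n(x)v|$ converges. Hence, for surface diffeomorphisms,
\begin{equation}\label{eq positive}
\lambda(x)\text{ exists for almost every $x$ with }\ulya(x)>0.
\end{equation}

\emph{Proof of Theorem \ref{thm existence}.}
We restrict attention to the set of full measure on which the conclusion of Theorem \ref{thm main} holds for all large $n$, for every rational $\eps\in(0,1)$ and every integer $K\ge1$.

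(1) Assume that $\ulya(x)\le0$. Fix a rational $\eps\in(0,1)$ and an integer $K\ge1$, and set $\rho:=e^{-\eps n}$. Let $\Psi$ be the chart for the parameters $\eps/2$ and $K$. For large $n$ we have $\max_{j\le n}\|Df^j(x)\|\le e^{\eps n/4}$, so the domain of $\Psi$ contains $\{|v|\le2\rho\}$. By \eqref{eq main} with $j=0$, we have $|\Psi(v)-x-v|\le|v|/4$. The ball $B(x,\rho)$ is connected and does not meet $\Psi(\{|v|=2\rho\})$. Therefore
\[
\Psi(\{|v|\le\rho/2\})\subset B(x,\rho)\subset\Psi(\{|v|<2\rho\}).
\]
Now \eqref{eq main} with $j=n$ gives
\[
\tfrac14\rho\bigl(\|Df^n(x)\|-2e^{-Kn}\bigr)\le\diam f^n(B(x,\rho))\le8\rho\bigl(\|Df^n(x)\|+e^{-Kn}\bigr).
\]
Since $K$ is arbitrary, the lower and upper limits of $\frac1n\log\diam f^n(B(x,e^{-\eps n}))$ are $\llya(x)-\eps$ and $\ulya(x)-\eps$. Letting $\eps\to0$ proves (1).

(2) By (1) and \eqref{eq positive}, it suffices to show that $\lgam(x)=0$ when $\lambda:=\lambda(x)$ exists and is positive. Let $0<\eps<\lambda/2$, and let $\eta\in(0,1)$ be rational. For large $n$ we have $\max_{j\le n}\|Df^j(x)\|\le e^{\eta n}\|Df^n(x)\|$. Take $v$ in the most expanded direction of $Df^n(x)$, with $|Df^n(x)v|=e^{-2\eta n}$. Then $v\in E_n(x,2e^{-\eta n})$ and $|v|\le e^{-\lambda n/2}$. Let $\Psi$ be the chart for the parameters $\eta$ and $K=1$. By \eqref{eq main},
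\[
\Psi(v)\in B(x,e^{-\eps n})\quad\text{and}\quad|f^n(\Psi(v))-f^n(x)|\ge e^{-2\eta n}/2.
\]
Since $\eta$ is arbitrary, we obtain $\lgam(x)=0$.

(3) Let $B:=B(x,e^{-\eps n})$ and $D:=\diam f^n(B)$. If $n$ is large and $D$ is small, then the invariance of $\nu$ gives
\[
e^{-A\eps n}\le\nu(B)\le\nu(B(f^n(x),2D))\le(2D)^a.
\]
Hence $\lgam(x)=0$ for every $x$, and (2) applies.
\qed

\section{Proof of Theorem \ref{thm examples}}\label{sec examples}

\emph{Proof of (1).}
It suffices to construct a compactly supported diffeomorphism of the plane. Let $k_0$ be a large integer. For $k\ge k_0-1$ we set
\[
n_k:=\lfloor(3/2)^k\rfloor,\qquad c_k:=\frac32+\frac1k,\qquad I_k:=\Bigl[c_k-\frac1{10k^2},\,c_k+\frac1{10k^2}\Bigr].
\]
Choose a $C^\infty$ function $\phi:\R\to\R$ such that for all $k\ge k_0$ and $u\in I_k$,
\[
\phi(u)=16^{-n_{k-1}}c_{k-1}+2^{-n_k}c_{k+1}+2^{-n_k-n_{k+1}}\bigl(4^{n_k}(u-c_k)^2-2-k^{-8}\bigr).
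\]
Such a function exists. Indeed, the coefficients of this polynomial in $u-c_k$ are $O(2^{-n_k/2})$, the concentric doubles of the intervals $I_k$ are disjoint, and the derivatives of the corresponding cut-off functions grow polynomially in $k$. We define
\[
f(X,Y):=\begin{cases}(X/16,\,2Y)&\text{on }[-3,3]\times[-1,1],\\ (Y,\,\phi(Y)-X)&\text{on }[-1,1]\times[5/4,7/4].\end{cases}
\]
Both formulas define orientation preserving diffeomorphisms of the plane. The two rectangles are disjoint, and so are their images. By the disc theorem \cite{Palais}, $f$ extends to a compactly supported $C^\infty$ diffeomorphism of $\R^2$.

Let $u_{k-1}\in I_{k-1}$, $u_k\in I_k$ and $z_k:=(16^{-n_{k-1}}u_{k-1},u_k)$. We define $u_{k+1}$ by $f(z_k)=(u_k,2^{-n_k}u_{k+1})$. If $u_{k+1}\in I_{k+1}$, then
\begin{equation}\label{eq passage}
f^{i+1}(z_k)=(16^{-i}u_k,\,2^{i-n_k}u_{k+1})\quad\text{for }0\le i\le n_k,
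\end{equation}
and in particular $f^{n_k+1}(z_k)=z_{k+1}$. In the coordinates given by $u_k=c_k+2^{-n_k}w_k$, the definition of $u_{k+1}$ reads
\begin{equation}\label{eq recursion}
w_{k+1}=w_k^2-2-k^{-8}-b_kw_{k-1},\qquad b_k:=2^{n_k+n_{k+1}-5n_{k-1}}.
\end{equation}
We have $b_k\le2^{4-5n_{k-1}/4}$. Since $|w_{k-1}|\le2^{n_{k-1}}$ whenever $u_{k-1}\in I_{k-1}$, in that case
\begin{equation}\label{eq memory}
|b_kw_{k-1}|\le k^{-8}/100.
\end{equation}

The initial values $(w_{k_0-1},w_{k_0})=(p,s)\in[-1,1]^2$ parametrize affinely a small rectangle of points $z_{k_0}$. By \eqref{eq recursion}, each $w_k$ is a polynomial in $(p,s)$, of degree $2^{k-k_0}$ in $s$. We set
\[
E:=\{(p,s)\in[-1,1]^2:|w_k|\le2-k^{-4}\text{ for all }k\ge k_0\}.
\]
On $E$ we have $u_k\in\operatorname{Int}I_k$ for all $k$, and \eqref{eq recursion} gives $\|Dw_k\|\le5^k$. By \eqref{eq passage}, the derivative with respect to $(p,s)$ of every iterate after $z_k$ and up to $z_{k+1}$ is $O(5^k2^{-n_k})$. The point $z_{k+1}$ is reached at time $\sum_{j=k_0}^k(n_j+1)\le4n_k$. Hence $\ulya\le-\frac14\log2$ at the points corresponding to $E$.

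We fix $p$, write $E^p$ for the slice of $E$, and denote $\partial_s$ by a prime. Let $E_k^p$ be the set of $s\in[-1,1]$ such that $|w_j|\le2-j^{-4}$ for $k_0\le j\le k$. On $E_k^p$ we put $\theta_k:=\arccos(w_k/2)$.

\begin{claim}\label{claim measure}
If $k_0$ is large, then $|\theta_k'|\ge2^{k-k_0}/4$ on $E_k^p$ for all $k\ge k_0$, and $|E^p|\ge1$.
\end{claim}

\emph{Proof of Claim \ref{claim measure}.}
Let $D_j:=|w_j'|(4-w_j^2)^{-1/2}=|\theta_j'|$. Then $D_{k_0-1}=0$ and $D_{k_0}\ge1/2$. On $E_{j+1}^p$, \eqref{eq recursion} and \eqref{eq memory} give
\[
4-w_{j+1}^2=w_j^2(4-w_j^2)+O(j^{-8}),
\]
and the left-hand side is at least $(j+1)^{-4}$. Since $w_{j+1}'=2w_jw_j'-b_jw_{j-1}'$, it follows that
\[
D_{j+1}=2D_j(1+O(j^{-4}))+O(j^2b_j)D_{j-1},
\]
with absolute implied constants. By induction, $D_{j-1}\le D_j$ and $D_{j+1}=2D_j(1+O(j^{-4}))$. This proves the first assertion.

The function $\theta_k$ is at most $2^{k-k_0}$-to-one. By the change of variables formula, $|\{s\in E_k^p:\theta_k\in V\}|\le4|V|$ for every Borel set $V\subset[0,\pi]$. On $E_k^p\setminus E_{k+1}^p$ we have $|\cos2\theta_k|=|w_k^2-2|/2\ge1-O(k^{-4})$. Hence this set has measure $O(k^{-2})$. Since $E_{k_0}^p=[-1,1]$, summing over $k\ge k_0$ proves the claim.
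\qed

\begin{claim}\label{claim unstable}
Let $J\subset[-1,1]$ be an interval and let $s_0\in J\cap E^p$. Assume that the orbits of all points $(p,s)$ with $s\in J$ stay within distance $1/10$ of the orbit of $(p,s_0)$ for all time. Then $|J\cap E^p|=0$.
\end{claim}

\emph{Proof of Claim \ref{claim unstable}.}
We first show that $u_k(J)\subset I_k$ for all $k$. Suppose not, and let $k$ be the first index for which this fails. Since $u_k(s_0)\in I_k$, there is $s\in J$ with $u_k(s)\in\partial I_k$. At this point $|w_k|=2^{n_k}/(10k^2)$. So \eqref{eq recursion} and \eqref{eq memory} give
\[
u_{k+1}(s)\ge2^{-n_{k+1}}w_k^2/2=2^{2n_k-n_{k+1}}/(200k^4)\ge100.
\]
The second coordinate $2^{-n_k}u_{k+1}(s)$ of $f(z_k)$ is small and positive, and it doubles until it enters $[1/2,1)$. At that moment, by \eqref{eq passage}, the second coordinate of the orbit of $(p,s_0)$ is at most $2/100$. This contradicts the assumption.

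Hence $|w_k|\le2^{n_k}$ and \eqref{eq memory} hold on $J$ for all $k$. Put $d_k:=|w_k|-2$. If $d_k\ge k^{-8}/2$ at some point of $J$, then \eqref{eq recursion} gives $d_{k+1}\ge\frac32d_k+d_k^2$, and the same holds for all later indices. Then $\log|w_k|$ grows at least like a positive multiple of $2^k$, which contradicts $|w_k|\le2^{n_k}$. Therefore $w_{k+1}>-2-k^{-8}/2$ on $J$ for all $k\ge k_0$. By \eqref{eq recursion} and \eqref{eq memory}, this implies $|w_k|\ge k^{-4}/2$ on $J$.

In particular, $b_k\le|w_kw_{k-1}|$ on $J$ for $k>k_0$. Starting from $w_{k_0-1}'=0$ and $w_{k_0}'=1$, induction gives $|w_{k+1}'|\ge|w_k||w_k'|>0$ on $J$. Thus $\theta_k$ is injective on $J\cap E^p$. Claim \ref{claim measure} now yields $2^{k-k_0}|J\cap E^p|/4\le\pi$ for all $k$, and Claim \ref{claim unstable} follows.
\qed

By Claim \ref{claim measure}, the compact set $E$ has positive area. For almost every $(p,s_0)\in E$, the point $s_0$ is a density point of $E^p$. By Claim \ref{claim unstable}, every neighborhood of such a point has an iterate of diameter at least $1/10$. This proves (1).
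\qed

\emph{Proof of (2) and (3).}
We work on $\R/5\mathbb Z$. Start from $[2,3]$ and, at step $k=0,1,2,\dots$, remove the open middle interval of length $4^{-k-1}$ from each of the $2^k$ remaining intervals. The resulting Cantor set $E$ has measure $1/2$. For each $x\in E$, the ball $B(x,2^{1-k})$ contains the closure of an interval removed at step $k$.

Let $0<h_k\le1$. We set $f(x):=2x$ on $[0,1]$ and $f:=0$ on $E$. On each interval removed at step $k$, we let $f$ be a rescaled copy of a fixed non-negative bump function, with maximum $h_k$. We extend $f$ smoothly to the rest of the circle. If $h_k4^{rk}\to0$, then $f$ is $C^r$ and $Df=0$ on $E$. Moreover, for $x\in E$,
\begin{equation}\label{eq bump}
f^n(B(x,2^{1-k}))\supset[0,1]\quad\text{whenever }2^{n-1}h_k\ge1.
\end{equation}

For (3), take $h_k:=2^{-(2r+1)k}$ and $0<\eps<(\log2)/(2r+1)$, and apply \eqref{eq bump} with $k=\lfloor(n-1)/(2r+1)\rfloor$.

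For (2), we may assume that $\eps_nn\to\infty$, because increasing $\eps_n$ only shrinks the balls. Set
\[
k(n):=1+\lceil\eps_nn/\log2\rceil,\qquad N_k:=\min\{n\ge1:k(n)\ge k\},\qquad h_k:=2^{1-N_k}.
\]
Since $k(n)=o(n)$, we have $N_k/k\to\infty$, and so $f$ is $C^\infty$. Finally, $N_{k(n)}\le n$ and $2^{1-k(n)}\le e^{-\eps_nn}$. Hence \eqref{eq bump} with $k=k(n)$ proves (2).
\qed

\end{document}
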